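\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb S^1}
\newcommand{\A}{\mathcal A}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Oc}{\mathcal O}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The beating effect for the quintic NLS]{A short proof of the beating effect for the quintic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
$$i\partial_tu+\partial_x^2u=\pm\nu|u|^4u,\qquad 0<\nu\ll1,\quad x\in\T.$$
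According to a theorem of Gr\'ebert and Thomann, the four Fourier modes of a resonant set can exchange energy periodically during a time $\nu^{-3/2}$. We give a short self-contained proof, which covers the whole of this time interval and yields a smaller remainder. The other modes are controlled by quadratic forms obtained by reading the resonance relation modulo $4$ and modulo $3$. The exchange itself is described by a scalar Newton equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}
Let $\T=\R/2\pi\Z$, fix a sign $\sigma=\pm1$, and consider for small $\nu>0$ the Cauchy problem
\begin{equation}\label{nls}
\left\{\begin{aligned}
&i\partial_tu+\partial_x^2u=\sigma\nu|u|^4u,\qquad (t,x)\in\R\times\T,\\
&u(0,x)=u^0(x).
\end{aligned}\right.
\end{equation}
When $\nu=0$, each Fourier coefficient of $u$ keeps its modulus. For small $\nu$ this remains approximately true for very long times if a potential makes the frequencies nonresonant (Bambusi and Gr\'ebert \cite{BG}). Resonances, on the other hand, can produce a periodic exchange of energy between modes, called a beating effect. Gr\'ebert and Villegas-Blas \cite{GV} found one for a cubic nonlinearity depending on $x$. Gr\'ebert and Thomann \cite{GT} then found one for \eqref{nls}, carried by the following sets of modes.

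\begin{defi}[\cite{GT}]
We call $\A=\{a_1,a_2,b_1,b_2\}$ a resonant set if there are integers $n$ and $k\ne0$ such that
$$a_2=n,\qquad b_1=n+k,\qquad a_1=n+3k,\qquad b_2=n+4k.$$
The choice $(n,k)=(-2,1)$ gives $\A_0=\{-2,-1,1,2\}$.
\end{defi}

The method of \cite{GT} was carried over to cubic systems by Gr\'ebert, Paturel and Thomann \cite{GPT}, and to unions of resonant sets by Haus and Thomann \cite{HT}. Takaoka \cite{Ta} studied a related exchange on long circles. By a KAM scheme, Haus and Procesi \cite{HP} constructed quasi-periodic beating solutions on the translates of $\A_0$, for a Cantor set of parameters.

\subsection{The main result}
Our aim is to give an elementary proof of the two theorems of \cite{GT}, in the following form.

\begin{theo}\label{thm1}
One can find $T,\nu_0>0$ and a $2T$-periodic function $K_\star:\R\to(0,1)$, with $K_\star(0)=1/4$ and $K_\star(T)=3/4$, which have the following property. For every resonant set $\A$ and every $0<\nu<\nu_0$, equation \eqref{nls} has a solution of the form
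\begin{equation}\label{expansion}
u(t,x)=\sum_{j\in\A}u_j(t)\e^{ijx}+\nu^{1/2}q_1(t,x)+\nu^{3/2}t\,q_2(t,x),\qquad 0\le t\le\nu^{-3/2},
\end{equation}
in which
$$|u_{a_1}(t)|^2=2|u_{a_2}(t)|^2=K_\star(\nu t),\qquad |u_{b_1}(t)|^2=2|u_{b_2}(t)|^2=1-K_\star(\nu t).$$
For each $s\in\R$, the norms $\|q_1(t)\|_{H^s}$ and $\|q_2(t)\|_{H^s}$ are bounded for $t\ge0$ by a constant which depends only on $s$ and $\A$.
\end{theo}

In the second result, the mode $a_1$ starts arbitrarily small.

\begin{theo}\label{thm2}
Let $0<\gamma<1/10$. One can find $T_\gamma,\nu_0>0$ and a $2T_\gamma$-periodic function $K_\gamma:\R\to(0,1)$, with $K_\gamma(0)=\gamma$ and $K_\gamma(T_\gamma)>1/10$, for which the conclusion of Theorem \ref{thm1} holds with
$$|u_{a_1}(t)|^2=2|u_{a_2}(t)|^2-7=K_\gamma(\nu t),\qquad |u_{b_1}(t)|^2=2|u_{b_2}(t)|^2=1-K_\gamma(\nu t).$$
Here the constants also depend on $\gamma$.
\end{theo}

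The statements of \cite{GT} have $\nu^{1/4}$ instead of $\nu^{1/2}$ in \eqref{expansion}, and so they follow from these. Haus and Thomann \cite[footnote in Section 4.1]{HT} pointed out that a term quadratic in time is missing from the last estimate of \cite{GT}, and that this restricts the original argument to $t\le\nu^{-5/4}$. The proof below reaches the announced time $\nu^{-3/2}$.

We keep the outline of \cite{GT}: pass to the resonant system, bound the modes outside $\A$, and follow a periodic orbit of a four-mode model. The model and its first integrals are also taken from \cite{GT}, and we derive what we need about them. By a dilation and a Galilean transformation (the latter is used in the same way in \cite{HP}), it is enough to treat $\A_0$.

The main simplification is that the full resonant system conserves the quadratic form
\begin{equation}\label{key}
\sum_{p\text{ odd}}(p^2-1)|w_p|^2+\sum_{p\text{ even}}(p^2-4)|w_p|^2
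\end{equation}
of the Fourier coefficients $w_p$, because squares are $0$ or $1$ modulo $4$. We are not aware of an earlier use of this fact in the present problem. The coefficients of \eqref{key} vanish on $\A_0$ and are positive elsewhere, except at $p=0$. The zero mode is handled by a congruence modulo $3$, which shows that the modes in $3\Z$ are hardly excited at all. These two remarks replace the table of cases of \cite[Lemma 2.4]{GT} and the classes of linked modes of \cite[Lemma 5.1]{GT}. They also make harmless the terms that are cubic in the external modes, for which a direct bound would only give times $c\nu^{-3/2}$ with $c$ small.

The rest needs no symplectic geometry. The normal form consists of two integrations by parts, and the resulting change of unknown is never inverted. A Newton equation takes the place of the phase portraits and of the Arnold--Liouville theorem.

\subsection{Plan of the paper}
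Section \ref{S2} contains the arithmetic. In Section \ref{S3} we average the equation and introduce two quadratic forms. Section \ref{S4} deals with the four-mode model, and the theorems are proved in Section \ref{S5}.

\section{Preliminaries: Arithmetic}\label{S2}

Let $\Rc$ be the set of resonances, that is, of pairs of triples $(j,\ell)\in\Z^3\times\Z^3$ with
$$j_1+j_2+j_3=\ell_1+\ell_2+\ell_3,\qquad j_1^2+j_2^2+j_3^2=\ell_1^2+\ell_2^2+\ell_3^2.$$
A resonance is trivial if $\ell$ is a permutation of $j$. For $m:\Z\to\R$ and a triple $j$, we write $m(j)=m(j_1)+m(j_2)+m(j_3)$. Set $\mu(p)=p^2-1$ for odd $p$ and $\mu(p)=p^2-4$ for even $p$.

\begin{lemm}\label{arith}
Let $(j,\ell)\in\Rc$.
\begin{enumerate}[(i)]
\item The two triples have the same number of odd entries, and $\mu(j)=\mu(\ell)$. In particular, the number of entries of $(j,\ell)$ outside $\A_0$ is not $1$.
\item Either the two triples contain the same number of multiples of $3$, or one of them consists of multiples of $3$.
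\item If $(j,\ell)$ is nontrivial and has at least three entries in $\A_0$, then all its entries lie in $[-38,38]$.
\item If $(j,\ell)$ is nontrivial and has all its entries in $\A_0$, then the two triples are $(1,1,-2)$ and $(-1,-1,2)$, up to order.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) The number of odd entries of a triple is the remainder of its sum of squares modulo $4$. This gives the first two claims. The last one holds because $\mu$ vanishes exactly on $\A_0$.

(ii) The number of entries prime to $3$ is congruent to the sum of squares modulo $3$.

(iii) If one triple lies in $\A_0^3$, the sums of squares are at most $12$. Otherwise we may assume that $j=(a,p,q)$ and $\ell=(b,c,r)$ with $a,b,c\in\A_0$. Subtracting $p^2+q^2-r^2=b^2+c^2-a^2$ from the square of $p+q-r=b+c-a$, we get
$$(p-r)(q-r)=(b-a)(c-a).$$
If both sides vanish, say $p=r$ and $b=a$, then $q=c$ and the resonance is trivial. Hence $|p-r|,|q-r|\le16$. Since $|p+q-r|\le6$, we obtain $|p|,|q|\le22$ and $|r|\le38$.

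(iv) Suppose that $j$ has $s$ more entries equal to $1$, and $s'$ more entries equal to $2$, than $\ell$. By (i), it has $s$ fewer entries equal to $-1$ and $s'$ fewer equal to $-2$, and $|s|+|s'|\le3$. Equality of the sums gives $s=-2s'$, so that $(s,s')=\pm(2,-1)$.
\end{proof}

\section{The normal form}\label{S3}

\subsection{Functional setting}
We work in the Hilbert space $X$ of functions $v=\sum v_p\e^{ipx}$ with
$$\|v\|^2=\sum_{p\in\Z}\omega_p^2|v_p|^2<\infty,\qquad \omega_p=(1+|p|)\e^{|p|}.$$
Since $\omega_{p+q}\le\omega_p\e^{|q|}+\e^{|p|}\omega_q$ and $\sum\e^{|p|}|v_p|\le C\|v\|$, Young's inequality gives $\|vw\|\le C\|v\|\|w\|$. Let $V$ be the span of the $\e^{ipx}$, $p\in\A_0$, and let $\Pi$ be the orthogonal projection onto $V$. We always decompose $w\in X$ as
$$w=z+y,\qquad z=\Pi w.$$

The group $S(t)=\e^{it\partial_x^2}$ is unitary on $X$ and $2\pi$-periodic. For $g:X\to X$ put $g_t=S(-t)\circ g\circ S(t)$. With $f(u)=-i\sigma|u|^4u$ and $v(t)=S(-t)u(t)$, equation \eqref{nls} becomes the ordinary differential equation
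$$\partial_tv=\nu f_t(v)$$
in $X$. Its solutions exist as long as they stay bounded, and they conserve the mass $\sum|v_p|^2$.

\subsection{The averaging procedure}
We use the classical method of periodic averaging; see \cite{SVM}, and \cite{CCMM} for Schr\"odinger equations. Let $g:X\to X$ be a polynomial, by which we mean the restriction to the diagonal of a bounded $\R$-multilinear map. Then
$$[g](v)=\frac1{2\pi}\int_0^{2\pi}g_s(v)\,\dd s,\qquad \tilde g(v)=\frac1{2\pi}\int_0^{2\pi}(s-\pi)g_s(v)\,\dd s$$
are polynomials too, and $[g]$ commutes with $S(t)$. Differentiating the identity $\tilde g_t(v)=\frac1{2\pi}\int_t^{t+2\pi}(s-t-\pi)g_s(v)\,\dd s$, we find
\begin{equation}\label{hom}
\partial_t\tilde g_t(v)=g_t(v)-[g](v).
\end{equation}
The resonant vector field is $R=[f]$, that is
\begin{equation}\label{R}
R(w)_p=-i\sigma\sum_{(j,\ell)\in\Rc,\ \ell_3=p}w_{j_1}w_{j_2}w_{j_3}\bar w_{\ell_1}\bar w_{\ell_2}.
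\end{equation}
From now on, a prime on a function of time denotes the derivative in the slow time $\tau=\nu t$.

\begin{prop}\label{NF}
Let $h=\dd R\cdot\tilde f-\dd\tilde f\cdot f$ and $R_1=[h]$. Given a solution of \eqref{nls} with $\nu\le1$, set $w=v-\nu\tilde f_t(v)-\nu^2\tilde h_t(v)$. As long as $\|v\|\le M$, we have in $X$, with constants depending only on $M$,
\begin{equation}\label{eqw}
w=v+\Oc(\nu),\qquad w'=R(w)+\nu R_1(w)+\Oc(\nu^2).
\end{equation}
Moreover $R_1(z)_p=0$ for all $z\in V$ and $p\in3\Z$.
\end{prop}

\begin{proof}
The first estimate is clear. By \eqref{hom} and the identity $h_t=\dd R\cdot\tilde f_t-\dd\tilde f_t\cdot f_t$,
\begin{align*}
w'&=R(v)-\nu\,\dd\tilde f_t(v)f_t(v)-\nu\big(h_t(v)-R_1(v)\big)+\Oc(\nu^2)\\
&=R(v)-\nu\,\dd R(v)\tilde f_t(v)+\nu R_1(v)+\Oc(\nu^2),
\end{align*}
and Taylor's formula gives \eqref{eqw}.

The map $R_1$ commutes with $S(t)$ and, like $f$, with multiplication by complex numbers of modulus $1$. For $z\in V$ we have $S(2\pi/3)z=\e^{-2i\pi/3}z$, and therefore $S(2\pi/3)R_1(z)=\e^{-2i\pi/3}R_1(z)$. As $S(2\pi/3)$ fixes the modes $p\in3\Z$, these modes of $R_1(z)$ vanish.
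\end{proof}

Nothing else about $R_1$ will be needed.

\subsection{Two quadratic forms}
For a real weight $m$ with $|m(p)|\le C\omega_p^2$, let $N_m(w)=\sum m(p)|w_p|^2$. The product estimate in $X$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{multi}
\sum_{\Rc}\omega_{\ell_3}^2\big|w^{(1)}_{j_1}w^{(2)}_{j_2}w^{(3)}_{j_3}w^{(4)}_{\ell_1}w^{(5)}_{\ell_2}w^{(6)}_{\ell_3}\big|\le C\prod_{i=1}^6\|w^{(i)}\|.
\end{equation}
Write $w_{j,\ell}=w_{j_1}w_{j_2}w_{j_3}\bar w_{\ell_1}\bar w_{\ell_2}\bar w_{\ell_3}$. By \eqref{R}, the derivative of $N_m$ along $R$ is the absolutely convergent sum $2\sigma\sum_\Rc m(\ell_3)\Im w_{j,\ell}$. Symmetrising in $\ell$ and exchanging $j$ with $\ell$, we obtain
\begin{equation}\label{flux}
\dd N_m(w)R(w)=\frac\sigma3\sum_{\Rc}\big(m(\ell)-m(j)\big)\Im w_{j,\ell}.
\end{equation}
Now define
$$B(w)=\sum_{p\in3\Z}|w_p|^2,\qquad E(w)=N_\mu(w)+5B(w)+\sum_{|p|>38}\omega_p^2|w_p|^2.$$
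The weight of $E$ is $0$ on $\A_0$, is $1$ at $p=0$, and is positive for $|p|\ge3$. Thus $E$ depends only on $y$, and
\begin{equation}\label{coercive}
C^{-1}\|y\|^2\le E(w)\le C\|y\|^2.
\end{equation}

\begin{prop}\label{forms}
On bounded subsets of $X$,
$$|\dd B\cdot R|\le CB^{3/2},\qquad |\dd E\cdot R|\le C\big(B^{3/2}+E^2\big).$$
\end{prop}

\begin{proof}
We apply \eqref{flux} three times. For $B$, Lemma \ref{arith}\,(ii) leaves only terms in which one triple, say $j$, consists of multiples of $3$. Then $|w_{j_1}w_{j_2}w_{j_3}|\le B^{3/2}$. For a given $\ell$ there are at most $(1+2|\ell|)^3$ choices of $j$, because $j$ and $\ell$ have the same Euclidean norm. Since $\sum_\ell(1+2|\ell|)^3|w_{\ell_1}w_{\ell_2}w_{\ell_3}|\le C\|w\|^3$, the first bound follows.

For $N_\mu$, every term vanishes by Lemma \ref{arith}\,(i).

For the last sum in $E$, Lemma \ref{arith}\,(iii) leaves only terms with at least four entries outside $\A_0$. By \eqref{multi}, they contribute $\Oc(\|y\|^4)=\Oc(E^2)$.
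\end{proof}

\section{The model equation}\label{S4}

By Lemma \ref{arith}\,(i), no resonance has exactly one entry outside $\A_0$. Hence $R(z)\in V$ and $\Pi\,\dd R(z)y=0$, so that on bounded sets
\begin{equation}\label{proj}
\Pi R(w)=R(z)+\Oc(\|y\|^2).
\end{equation}
The model equation is $z'=R(z)$ on $V$. We put
$$I_p=|z_p|^2,\qquad J=\sum_{p\in\A_0}I_p,\qquad \zeta=z_1^2z_{-2}\bar z_{-1}^2\bar z_2,\qquad Z=\sum_{\Rc\cap\A_0^6}z_{j,\ell}.$$
By Lemma \ref{arith}\,(iv), $Z=Z_0+18\Re\zeta$, where the trivial resonances contribute
$$Z_0=\sum_p I_p^3+9\sum_{p\ne q}I_p^2I_q+36\sum_{p<q<r}I_pI_qI_r=6J^3-9J\sum_p I_p^2+4\sum_p I_p^3.$$

\subsection{A Newton equation}

\begin{lemm}\label{newton}
Consider the following polynomials on $V$:
$$K=I_1,\qquad Y=-12\sigma\Im\zeta,\qquad c=(I_{-1}+I_1,\ 2I_{-2}-I_1,\ 2I_2+I_1,\ Z).$$
There is a polynomial $\mathcal P$ such that, identically on $V$,
$$\dd c\cdot R=0,\qquad \dd K\cdot R=Y,\qquad Y^2=\mathcal P(K,c),\qquad \dd Y\cdot R=\tfrac12\partial_K\mathcal P(K,c).$$
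\end{lemm}

\begin{proof}
The function $Z$ is real and $R(z)_p=-\frac{i\sigma}3\,\partial Z/\partial\bar z_p$, so $\dd Z\cdot R=0$. On $V$, formula \eqref{flux} reads
$$\dd N_m\cdot R=\tfrac12\big(2m(1)+m(-2)-2m(-1)-m(2)\big)Y.$$
This proves the first two identities. Next,
\begin{equation}\label{Y2}
Y^2=144|\zeta|^2-144(\Re\zeta)^2=144\,I_1^2I_{-1}^2I_2I_{-2}-\tfrac49(Z-Z_0)^2.
\end{equation}
This is a polynomial in $(K,c)$, because each $I_p$ is linear in $(K,c)$. Differentiating along $R$ gives $2Y\,\dd Y\cdot R=Y\,\partial_K\mathcal P(K,c)$, and we may cancel the nonzero polynomial $Y$.
\end{proof}

\subsection{Two periodic orbits}
We take $\lambda=0$ and $\gamma=1/4$ for Theorem \ref{thm1}, and we take $\lambda=7$ and $0<\gamma<1/10$ for Theorem \ref{thm2}. Set
$$L_1(K)=K,\quad L_{-2}(K)=\frac{\lambda+K}2,\quad L_{-1}(K)=1-K,\quad L_2(K)=\frac{1-K}2,$$
and choose the initial datum
\begin{equation}\label{datum}
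u^0=\sum_{p\in\A_0}\sqrt{L_p(\gamma)}\,\e^{ipx}.
\end{equation}
Let $P(K)=\mathcal P(K,c(u^0))$. To compute it, we substitute $I_p=L_p(K)$ and $Z=Z(u^0)$ in \eqref{Y2}. Up to a common additive constant, the two quantities $\frac23Z_0\pm12|\zeta|$ become
$$H_\pm(K)=\frac{(3+\lambda)(9-\lambda)}2K-\frac{27+13\lambda}2K^2\pm6K(1-K)^{3/2}(\lambda+K)^{1/2}.$$
Since $\zeta(u^0)>0$, we find
$$P(K)=\big(H_+(K)-H_+(\gamma)\big)\big(H_+(\gamma)-H_-(K)\big),\qquad 0\le K\le1.$$

\begin{prop}\label{roots}
The polynomial $P$ has simple zeros at $\gamma$ and at some $\beta>\gamma$, and is positive in between. If $\lambda=0$, then $\beta=3/4$. If $\lambda=7$, then $1/10<\beta<1/3$.
\end{prop}

\begin{proof}
\emph{First regime: $\lambda=0$.} With $\rho=K(1-K)$ we have $H_\pm=\frac{27}2\rho\pm6\rho^{3/2}$, and both functions have a positive derivative in $\rho\in[0,1/4]$. Thus $H_-\le21/8<3<H_+(1/4)$, and the second factor of $P$ is positive. The first factor has simple zeros at $1/4$ and $3/4$ and is positive in between.

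\emph{Second regime: $\lambda=7$.} Here
$$H_+'(K)=10-118K+6\Big(\frac{1-K}{7+K}\Big)^{1/2}(7-16K-3K^2).$$
The last two factors are positive and decreasing on $[0,1/3]$, so $H_+$ is strictly concave there. Moreover $H_+(0)=0$, $H_+'(1/10)>0$ and $H_+(1/3)=(8\sqrt{11}-29)/9<0$. Hence $H_+(\gamma)>0$, and the first factor of $P$ has simple zeros at $\gamma$ and at some $\beta\in(1/10,1/3)$ and is positive in between. The second factor is positive, because
$$H_-(K)\le K\big(10-59K-12(1-\tfrac32K)\big)\le0.$$
This completes the proof.
\end{proof}

Consequently $\Gamma=\{(K,Y):Y^2=P(K),\ \gamma\le K\le\beta\}$ is a smooth closed curve, on which the gradient of $Y^2-P(K)$ does not vanish. The vector field
$$F(K,Y)=\big(Y,\tfrac12P'(K)\big)$$
is tangent to $\Gamma$ and has no zero on it. Its integral curve $\xi_\star=(K_\star,K_\star')$ starting from $(\gamma,0)$ is therefore periodic and runs through $\Gamma$. Let $2T$ be its least period. By the symmetry $(\tau,Y)\mapsto(-\tau,-Y)$,
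$$K_\star(0)=\gamma,\qquad K_\star(T)=\beta,\qquad K_\star(\R)=[\gamma,\beta]\subset(0,1).$$
In the second regime, $K_\star$ and $T$ are the $K_\gamma$ and $T_\gamma$ of Theorem \ref{thm2}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{S5}

Let $u$ be the solution of \eqref{nls} with datum \eqref{datum}, and let $w=z+y$ be given by Proposition \ref{NF}. In the next two lemmas $\nu$ is small enough, and all constants depend only on $(\lambda,\gamma)$.

\begin{lemm}\label{external}
For $0\le\tau\le\nu^{-1/2}$ the solution exists, $\|v\|=\Oc(1)$ and $\|y\|=\Oc(\nu^{1/2})$.
\end{lemm}

\begin{proof}
By conservation of mass, we can fix $M$ so that $\|\Pi v\|\le M-1$ at all times. Let $\tau_*\le\nu^{-1/2}$ be the largest time up to which the solution exists and satisfies
\begin{equation}\label{boot}
\|v\|\le M,\qquad B(w)\le\nu^{4/3},\qquad E(w)\le\nu^{2/3}.
\end{equation}
At $\tau=0$ both $B$ and $E$ are $\Oc(\nu^2)$, so $\tau_*>0$.

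By Proposition \ref{NF}, the part of $R_1(w)=R_1(z)+\Oc(\|y\|)$ carried by the modes in $3\Z$ is $\Oc(\|y\|)$. Hence \eqref{eqw}, \eqref{coercive} and Proposition \ref{forms} give, on $[0,\tau_*]$,
\begin{align*}
|B'|&\le C\big(B^{3/2}+\nu(E^{1/2}+\nu)B^{1/2}\big)\le C\nu^2,\\
|E'|&\le C\big(B^{3/2}+E^2+\nu E^{1/2}\big)\le C\big(\nu^2+\nu^{2/3}E+\nu E^{1/2}\big).
\end{align*}
The first line yields $B=\Oc(\nu^{3/2})$. By the second, the maximum $E_*$ of $E$ on $[0,\tau_*]$ satisfies
$$E_*\le C\big(\nu^{3/2}+\nu^{1/6}E_*+\nu^{1/2}E_*^{1/2}\big),$$
whence $E_*=\Oc(\nu)$. It follows that $\|y\|=\Oc(\nu^{1/2})$ and $\|v\|\le M-1+\Oc(\nu^{1/2})$. For small $\nu$ all the inequalities in \eqref{boot} are thus strict at $\tau_*$, which forces $\tau_*=\nu^{-1/2}$.
\end{proof}

\begin{lemm}\label{internal}
For $p\in\A_0$ and $0\le\tau\le\nu^{-1/2}$,
$$|z_p(\tau)|^2=L_p\big(K_\star(\tau)\big)+\Oc\big(\nu^{1/2}(1+\tau)\big).$$
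\end{lemm}

\begin{proof}
Put $\delta=\nu^{1/2}$. By \eqref{eqw}, \eqref{proj} and Lemma \ref{external}, $z$ is bounded and
$$z'=R(z)+\Oc(\nu),\qquad z(0)=u^0+\Oc(\nu).$$
Lemma \ref{newton} gives $c(z)'=\Oc(\nu)$, so that $c(z)=c(u^0)+\Oc(\delta)$ on the whole interval. By the same lemma, the point $\xi=(K(z),Y(z))$ of the plane then satisfies
\begin{equation}\label{plane}
\xi'=F(\xi)+\Oc(\delta),\qquad Y^2-P(K)=\Oc(\delta),\qquad \xi(0)=\xi_\star(0)+\Oc(\delta).
\end{equation}

We conclude with the usual phase coordinate near a periodic orbit. Fix a thin compact tubular neighbourhood $U$ of $\Gamma$. On $U$, the distance to $\Gamma$ is at most $C|Y^2-P(K)|$, and the nearest point of $\Gamma$ is $\xi_\star(\theta(\xi))$ for a smooth map $\theta:U\to\R/2T\Z$. By \eqref{plane}, for small $\delta$ the point $\xi(\tau)$ cannot reach $\partial U$, and
$$\xi=\xi_\star(\theta(\xi))+\Oc(\delta).$$
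Since $\dd\theta\cdot F=1$ on $\Gamma$, we get $\theta(\xi)'=1+\Oc(\delta)$, and so $\theta(\xi(\tau))=\tau+\Oc(\delta(1+\tau))$. Therefore $K(z(\tau))=K_\star(\tau)+\Oc(\delta(1+\tau))$. Finally, the estimate on $c(z)$ shows that $|z_p|^2=L_p(K(z))+\Oc(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $\nu_0\le1$ be such that the two lemmas hold for $\nu<\nu_0$.

Suppose first that $\A=\A_0$. For $p\in\A_0$, the Fourier coefficient $\hat u_p(t)$ of $u(t)$ has modulus $|z_p|+\Oc(\nu)$. Let $u_p(t)$ be a complex number of modulus $L_p(K_\star(\nu t))^{1/2}$ closest to $\hat u_p(t)$. The $L_p$ have a positive lower bound on $[\gamma,\beta]$, so Lemma \ref{internal} gives $\hat u_p(t)-u_p(t)=\Oc(\nu^{1/2}(1+\nu t))$. Together with Lemma \ref{external}, this shows that
\begin{equation}\label{final}
\Big\|u(t)-\sum_{p\in\A_0}u_p(t)\e^{ipx}\Big\|\le C\nu^{1/2}(1+\nu t),\qquad 0\le t\le\nu^{-3/2}.
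\end{equation}

Now let $\A$ be the resonant set with parameters $(n,k)$, and put $d=n+2k$. Let $\phi$ be the solution just constructed, with $\nu/k^2<\nu_0$ in place of $\nu$. Then
$$u(t,x)=\e^{i(dx-d^2t)}\,\phi\big(k^2t,\,k(x-2dt)\big)$$
solves \eqref{nls}. This transformation moves the mode $p$ to $d+kp$ without changing its modulus, and so it sends $(1,-2,-1,2)$ to $(a_1,a_2,b_1,b_2)$. The slow time $(\nu/k^2)k^2t=\nu t$ is unchanged, and $t\le\nu^{-3/2}$ implies $k^2t\le(\nu/k^2)^{-3/2}$. Let $r$ be the image of the remainder in \eqref{final} for $\phi$. As $(1+|d+kp|)^s\le C_{s,\A}\,\omega_p$, we have
$$\|r(t)\|_{H^s}\le C_{s,\A}\,(\nu^{1/2}+\nu^{3/2}t),\qquad 0\le t\le\nu^{-3/2}.$$
We obtain \eqref{expansion} by taking $q_1=q_2=r/(\nu^{1/2}+\nu^{3/2}t)$ on this interval, and extending both functions constantly in time beyond it.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BG} D. Bambusi and B. Gr\'ebert. Birkhoff normal form for partial differential equations with tame modulus. \emph{Duke Math. J.} 135 (2006), 507--567.

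\bibitem{CCMM} F. Castella, P. Chartier, F. M\'ehats and A. Murua. Stroboscopic averaging for the nonlinear Schr\"odinger equation. \emph{Found. Comput. Math.} 15 (2015), 519--559.

\bibitem{GPT} B. Gr\'ebert, \'E. Paturel and L. Thomann. Beating effects in cubic Schr\"odinger systems and growth of Sobolev norms. arXiv:1208.5680.

\bibitem{GT} B. Gr\'ebert and L. Thomann. Resonant dynamics for the quintic nonlinear Schr\"odinger equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 455--477. arXiv:1111.6827.

\bibitem{GV} B. Gr\'ebert and C. Villegas-Blas. On the energy exchange between resonant modes in nonlinear Schr\"odinger equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 127--134.

\bibitem{HP} E. Haus and M. Procesi. KAM for beating solutions of the quintic NLS. arXiv:1609.01684.

\bibitem{HT} E. Haus and L. Thomann. Dynamics on resonant clusters for the quintic non linear Schr\"odinger equation. arXiv:1210.7291.

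\bibitem{SVM} J. A. Sanders, F. Verhulst and J. Murdock. \emph{Averaging Methods in Nonlinear Dynamical Systems}. Second edition, Springer, 2007.

\bibitem{Ta} H. Takaoka. Energy transfer model and large periodic boundary value problem for the quintic nonlinear Schr\"odinger equations. arXiv:1905.13680.

\end{thebibliography}

\end{document}
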